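# The Bergman operator from mixed-norm spaces to Hardy spaces: exact dependence on a matrix weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascante, Fàbrega and Ortega proved the sharp bound $[\omega]_{A_p}^{\max\{1,1/(2(p-1))\}}$ for the Bergman operator from $L^{p,2}(\omega)$ to $H^p(\omega)$ in the ball of $\mathbb C^n$. We extend their theorem to matrix weights and find the exact order of the best bound, jointly in the $A_p$ characteristic and the condition number of the weight. For $1<p<2$ their bound persists up to an exponentially large condition number, which we determine, and fails beyond it. We also settle the problem of the sharp exponent for the matrix-weighted dyadic square function on $L^q$, $q>2$: it is $\frac12+\frac1{q(q-1)}$.

## 1. Introduction

Let $\mathbb B$ and $\mathbb S$ be the unit ball and sphere of $\mathbb C^n$. On $\mathbb S$ we use normalized surface measure, written $dx$ or $|E|$, and the metric $\varrho(x,y)=|1-x\cdot\bar y|^{1/2}$. Balls are closed, and $|B(x,s)|\approx s^{2n}$ for $s\lesssim1$. We write $\langle f\rangle_E$ for the average of $f$ over $E$, and $|T|$ for the operator norm of a matrix. Throughout, $1<p<\infty$ and $q=p/(p-1)$. Implicit constants depend only on $n$, $p$ and the matrix size $d$.

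A *matrix weight* $W$ is an integrable, a.e. positive definite $d\times d$ matrix function on $\mathbb S$. With $d\mu(r)=2nr^{2n-1}(1-r^2)^{-1}dr$, put
$$\|\psi\|_{L^p(W)}=\|W^{1/p}\psi\|_p,\qquad 
\|\varphi\|_{L^{p,2}(W)}^p=\int_{\mathbb S}\Big(\int_0^1|W^{1/p}(x)\varphi(rx)|^2d\mu(r)\Big)^{p/2}dx .$$
The space $H^p(W)$ consists of the functions in $H^1(\mathbb B;\mathbb C^d)$ with boundary values in $L^p(W)$. Let $\|\mathcal B\|_W$ be the norm, from $L^{p,2}(W)$ to $H^p(W)$, of the Bergman operator
$$\mathcal B\varphi(z)=\int_{\mathbb B}\frac{\varphi(w)}{(1-z\cdot\bar w)^{n+1}}\,d\mathrm{vol}(w),$$
where volume is normalized. The $A_p$ characteristic and the condition number of $W$ are
$$[W]_{A_p}=\sup_B\frac1{|B|}\int_B\big\langle|W^{1/p}(x)W^{-1/p}|^q\big\rangle_B^{p/q}dx,\qquad 
\kappa(W)=\operatorname*{ess\,sup}_x|W(x)|\,|W(x)^{-1}| .$$
Scalar weights have $\kappa=1$.

### Previous results

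For $d=1$, Cascante, Fàbrega and Ortega [CFO, Theorem 1.1] proved that $\mathcal B$ is bounded if and only if $W\in A_p$, and that
$$\|\mathcal B\|_W\lesssim[W]_{A_p}^{\max\{1,\frac1{2(p-1)}\}}\tag{1.1}$$
with sharp exponent. By duality, (1.1) is a square function estimate on $L^q$, the analogue of Lerner's theorem [Le]. The scalar square function bound was later refined to mixed $A_q$–$A_\infty$ bounds by Lacey and Li [LL] and by Hytönen and Li [HL].

For matrix weights, the best known bound for square functions on $L^q(W)$ is
$$[W]_{A_q}^{\max\{\frac1{q-1},\ \frac12+\frac1{q(q-1)}\}}.\tag{1.2}$$
For the dyadic square function see Hytönen, Petermichl and Volberg [HPV] ($q=2$) and Isralowitz [Is]. For general martingales see Chen, Jiao, Quan and Wu [CJQW, Theorem B]. The exponent is sharp for $q\le2$. For $q>2$ it exceeds the scalar exponent; the authors of [CJQW] consider it "most likely not optimal" and leave this as a problem. For singular integrals, the sharp matrix exponents were found in [DPTV], [JQWX] and [BYY].

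### New results

For $1\le t<\infty$ and $1\le L\le\infty$ define
$$\Psi(t,L)=t^{\max\{1,\frac1{2(p-1)}\}}+t^{\frac1p}\,\min\{L,t\}^{\frac1q}\,\min\{L,t^{\frac1{p-1}}\}^{(\frac1p-\frac12)_+}.$$

**Theorem 1.** *Let $n,d\ge1$ and $1<p<\infty$.*

*(a) $\mathcal B:L^{p,2}(W)\to H^p(W)$ is bounded if and only if $[W]_{A_p}<\infty$.*

*(b) If $[W]_{A_p}\le t$ and $\kappa(W)\le e^L$, then $\|\mathcal B\|_W\lesssim\Psi(t,L)$.*

*(c) If $d\ge2$, then for all $t$ and $L$,*
$$\sup\{\|\mathcal B\|_W:\ [W]_{A_p}\le t,\ \kappa(W)\le e^L\}\approx\Psi(t,L).$$
*For $d=1$ this supremum is comparable to the first term of $\Psi$.*

The main theorem of [CFO] is the case $d=1$, $L=1$. Evaluating $\Psi$ gives the following.

**Corollary 2.** *Let $d\ge2$. If $p\ge2$, then (1.1) holds for all matrix weights. If $1<p<2$, then:*

*(i) The sharp exponent over all matrix $A_p$ weights is $1+\frac{2-p}{2p(p-1)}$. It is strictly larger than the exponent in (1.1).*

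*(ii) The bound $\|\mathcal B\|_W\lesssim t^{\max\{1,1/(2(p-1))\}}$ holds on the classes $\{[W]_{A_p}\le t,\ \log\kappa(W)\le L(t)\}$ if and only if $L(t)=O(t^{\tau_p})$ as $t\to\infty$, where*
$$\tau_p=\begin{cases}\frac{p(3-2p)}{(p-1)(2-p)},&1<p\le\sqrt2,\\[2pt] \frac{2-p}{p(p-1)},&\sqrt2\le p\le\frac32,\\[2pt] \frac{2(p-1)}p,&\frac32\le p<2.\end{cases}$$

Our examples also show that (1.2) is optimal, which answers the problem in [CJQW]. Let $h_Q$ be the $L^2$-normalized Haar function of a dyadic interval $Q\subset\mathbb R$.

**Theorem 3.** *Let $q>2$. For every large $N$ there are a $2\times2$ weight $W$ on $\mathbb R$ with $[W]_{A_q}\le N$ and a nonzero $\psi\in L^q(W)$ such that*
$$\Big\|\Big(\sum_Q\Big|W^{1/q}(x)\int\psi h_Q\Big|^2\frac{1_Q(x)}{|Q|}\Big)^{1/2}\Big\|_{L^q(dx)}\gtrsim N^{\frac12+\frac1{q(q-1)}}\|\psi\|_{L^q(W)}.$$

For $L=\infty$, Theorem 1(b) is the counterpart of (1.2) on the sphere. The main new points are the dependence on $L$ and the matching lower bounds. The key tool for the upper bound is Lemma 4.3, which limits how often the reducing ellipsoids of $W$ can change shape.

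Several ideas come from earlier work. Section 3 combines Wilson's kernel decomposition [Wi] with convex body domination [NPTV, HPV, Is]. Section 4 uses parallel stopping families, as in [HL], and sorts cubes by their $A_p$ product, as in [LPR]. The matrix weight in Section 5 is of the triangular Cantor type used for singular integrals in [BYY]; we add random signs to it.

## 2. Preliminaries and necessity of $A_p$

Put $U=W^{-1/p}$ and $V=W^{1/p}$. Then $|V|\in L^p$, and $|U|\in L^q$ if $W\in A_p$. For a set $Q$ of positive measure, John's ellipsoid theorem gives positive definite *reducing matrices* $V_Q$ and, when $|U|\in L^q$, $U_Q$ such that
$$|U_QT|^q\approx\langle|UT|^q\rangle_Q,\qquad |V_QT|^p\approx\langle|VT|^p\rangle_Q\tag{2.1}$$
for every vector or matrix $T$ (see [Go]). We often use that $|AA'|=|A'A|$ for self-adjoint $A,A'$. We have
$$[W]_{A_p}\approx\sup_B|U_BV_B|^p,\qquad |U_Q^{-1}V_Q^{-1}|\lesssim1.\tag{2.2}$$
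The first relation follows by applying (2.1) twice. The second follows from $|\xi\cdot\bar\eta|\le\langle|U\xi||V\eta|\rangle_Q\lesssim|U_Q\xi||V_Q\eta|$.

Define
$$k_r(x,y)=\frac{1-r^2}{(1-r\,x\cdot\bar y)^{n+1}},\qquad \Theta_r\psi(x)=\int k_r(x,y)\psi(y)\,dy,$$
$$S_U\psi(x)=\Big(\int_0^1|U(x)\Theta_r\psi(x)|^2d\mu(r)\Big)^{1/2}.$$
If $\varphi$ is bounded and compactly supported in $\mathbb B$, then
$$\mathcal B\varphi(y)=\int_{\mathbb S}\int_0^1\varphi(rx)\overline{k_r(x,y)}\,d\mu(r)\,dx,\qquad y\in\mathbb S.\tag{2.3}$$
Such $\varphi$ are dense in $L^{p,2}(W)$. If $W\in A_p$, Hölder's inequality gives continuous inclusions $L^{p,2}(W)\subset L^1(\mathbb B)$ and $L^p(W)\subset L^1(\mathbb S)$. So a bound for these $\varphi$ extends to all of $L^{p,2}(W)$, with values in $H^p(W)$. By (2.3) and duality, $\|\mathcal B\|_W$ is then the best constant in
$$\|S_U\psi\|_q\le C\|U\psi\|_q.\tag{2.4}$$

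**Necessity in Theorem 1(a).** Suppose $\mathcal B$ is bounded. Let $B$ be a ball of radius $s\le\sqrt2$, with center $(1,0,\dots,0)$ in suitable coordinates. Let $I=[1-s^2/4,\,1-s^2/8]$, so that $\mu(I)\approx1$. For $x,y\in B$ and $r\in I$, each term of
$$1-r\,y\cdot\bar x=(1-r\bar x_1)+r\bar x_1(1-y_1)-\sum_{j\ge2}r\bar x_jy_j$$
has the form $a(r,x)b(y)$ with $\|a\|_\infty\|b\|_\infty\le2s^2$. Hence there is a finite expansion
$$1/\overline{k_r(x,y)}=\sum_la_l(r,x)b_l(y),\qquad\sum_l\|a_l\|_\infty\|b_l\|_\infty\lesssim|B|.$$
For bounded $\psi$ put $\varphi_l(rx)=a_l(r,x)\psi(x)1_I(r)1_B(x)$. By (2.3), $\sum_lb_l\,\mathcal B\varphi_l=\mu(I)\int_B\psi$ on $B$. Taking norms in $L^p(W)$ over $B$ gives
$$\Big|\int_B(V_BU)(V\psi)\Big|\lesssim\|\mathcal B\|_W\,|B|^{1/q}\,\|1_BV\psi\|_p.$$
The functions $V\psi$ include every bounded function supported on a set where $|U|$ is bounded. Duality and monotone convergence therefore give $\langle|V_BU|^q\rangle_B^{1/q}\lesssim\|\mathcal B\|_W$. Since $|V(x)U(y)|\le|V(x)V_B^{-1}|\,|V_BU(y)|$, we get $[W]_{A_p}\lesssim\|\mathcal B\|_W^p$. ∎

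Sufficiency in (a) is the case $L=\infty$ of (b).

## 3. Sparse domination

A *sparse tree* is a family $\mathcal S$ of sets of positive measure, called cubes, obtained from one root by repeatedly selecting children. The children of $Q$ are disjoint subsets of $Q$ of total measure at most $|Q|/2$. We write $E_Q$ for $Q$ minus its children, and $Q^{(j)}$ for the $j$th ancestor of $Q$ in $\mathcal S$.

We use the adjacent dyadic systems of Hytönen and Kairema [HK]. There are $\delta\in(0,1)$ and finitely many systems $\mathcal D^i=\bigcup_{k\ge0}\mathcal D^i_k$ with the following properties.

- The $\mathcal D_k^i$ are successively finer partitions of $\mathbb S$, starting from $\{\mathbb S\}$.
- A cube $Q\in\mathcal D_k^i$ has side $l_Q=\delta^k$, diameter $\lesssim l_Q$ and measure $\approx l_Q^{2n}$.
- Every ball of radius $s\le8$ lies in a cube of some system with $l_Q\approx s$.

**Proposition 3.1.** *For $\psi\in L^1(\mathbb S;\mathbb C^d)$ there are sparse trees $\mathcal S_i\subset\mathcal D^i$ such that*
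$$S_U\psi(x)^2\lesssim\sum_i\sum_{Q\in\mathcal S_i}\langle|U(x)\psi|\rangle_Q^2\,1_Q(x).$$

*Proof.* Let $o_Q(\psi)=\sup|\langle\phi\psi\rangle_Q|$, where $\phi$ ranges over scalar functions on $Q$ with mean zero and Lipschitz constant at most $1/l_Q$. Then $o_Q(\psi)\lesssim\langle|\psi|\rangle_Q$, and $o_Q(T\psi)\le|T|\,o_Q(\psi)$ for constant matrices $T$.

*Step 1.* We show that
$$\int_0^1|\Theta_r\psi(x)|^2d\mu(r)\lesssim\langle|\psi|\rangle_{\mathbb S}^2+\sum_i\sum_{Q\in\mathcal D^i}o_Q(\psi)^21_Q(x).\tag{3.1}$$
Fix $x$ and $r$, and put $s=\sqrt{1-r}$ and $k=k_r(x,\cdot)$. We have $|1-r\,x\cdot\bar y|\approx(s+\varrho(x,y))^2$. Since $|x-y|\le\sqrt2\,\varrho(x,y)$, we also have $|x\cdot\overline{(y-y')}|\le2\varrho(x,y)\varrho(y,y')+\varrho(y,y')^2$. Hence
$$|k(y)|\lesssim\frac{s^2}{(s+\varrho(x,y))^{2n+2}},\qquad|k(y)-k(y')|\lesssim\frac{s^2\varrho(y,y')}{(s+\varrho(x,y))^{2n+3}},\tag{3.2}$$
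the latter when $2\varrho(y,y')\le s+\varrho(x,y)$. By the mean value property, $\int k=1-r^2$.

Let $s_j=2^js$, and let $j_0$ be the first index with $s_{j_0}\ge2$. For $0\le j\le j_0$ put
$$\eta_j=\min\{1,(2-\varrho(x,\cdot)/s_j)_+\},\qquad c_j=\frac{\int k\eta_j}{\int\eta_j},\qquad\phi_j=(k-c_j)\eta_j-(k-c_{j-1})\eta_{j-1},$$
omitting the last term when $j=0$. Since $\eta_{j_0}=1$, we have $k=(1-r^2)+\sum_j\phi_j$. Also
$$\Big|\int k\eta_j\Big|\le2s^2+\int|k|(1-\eta_j)\lesssim4^{-j},$$
so $|c_j|\lesssim4^{-j}s_j^{-2n}$. Thus $\phi_j$ has mean zero, is supported in $B(x,2s_j)$, and by (3.2) has Lipschitz constant $\lesssim4^{-j}s_j^{-2n-1}$.

Choose cubes $Q_j\supset B(x,2s_j)$ with $l_{Q_j}\approx s_j$. By Cauchy–Schwarz,
$$|\Theta_r\psi(x)|^2\lesssim s^4\langle|\psi|\rangle_{\mathbb S}^2+\sum_j4^{-j}o_{Q_j}(\psi)^2.$$
For fixed $j$ and $Q$, the set of $r$ with $s_j\approx l_Q$ has $\mu$-measure $O(1)$. Integration in $r$ gives (3.1).

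*Step 2.* Fix one system and a cube $R$ in it. Put $\Sigma_R\psi=(\sum_{Q\subset R}o_Q(\psi)^21_Q)^{1/2}$. We claim that for some constant $K$,
$$\langle|\psi|\rangle_R\le1\quad\Longrightarrow\quad o_R(\psi)\le K\ \text{ and }\ |\{\Sigma_R\psi>K\}|\le|R|/2.\tag{3.3}$$
Let $d_k\psi$ be the martingale difference between generations $k$ and $k+1$. For $Q$ of generation $k$, the conditions on $\phi$ give $o_Q(\psi)\lesssim\sum_{j\ge0}\delta^j\langle|d_{k+j}\psi|\rangle_Q$. By Cauchy–Schwarz and orthogonality, $\Sigma_R$ is bounded on $L^2(R)$.

Take the Calderón–Zygmund decomposition $\psi=\psi_0+\sum_Pb_P$ on $R$ at height $4$. Then $|\psi_0|\lesssim1$ and $\sum|P|\le|R|/4$. For $Q\supset P$ we have $o_Q(b_P)\lesssim(l_P/l_Q)\|b_P\|_1/|Q|$. So the integral of $\Sigma_R(\sum b_P)$ over $R\setminus\bigcup P$ is $\lesssim\sum\|b_P\|_1\le2|R|$. Chebyshev's inequality gives (3.3).

*Step 3.* Given $R$, John's theorem gives a positive semidefinite $A$ with $|A\xi|\approx\langle|\psi\cdot\bar\xi|\rangle_R$. Almost everywhere on $R$, $\psi$ takes values in the range of $A$. After multiplying $A$ by a constant, we can therefore write
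$$\psi=A\tilde\psi\ \text{ on }R,\qquad\langle|\tilde\psi|\rangle_R\le1,\qquad|TA|\lesssim\langle|T\psi|\rangle_R\ \text{ for all matrices }T.$$
Let the children of $R$ be the maximal cubes $P\subset R$ with $\sum_{P\subset Q\subset R}o_Q(\tilde\psi)^2>K^2$. By (3.3), their total measure is at most $|R|/2$. Summing over the cubes $Q\subset R$ that lie in no child, we get
$$\sum_Qo_Q(T\psi)^21_Q\le K^2|TA|^21_R\lesssim\langle|T\psi|\rangle_R^21_R.$$
Iterate from $R=\mathbb S$. The resulting tree does not depend on $T$. Now apply (3.1) to $T\psi$ with $T=U(x)$. ∎

## 4. The upper bound

Set
$$N=t^{1/(p-1)}=t^{q-1},\qquad J=\min\{L,t\},\qquad H=\min\{L,N\}.$$
Every dyadic cube lies in a ball of comparable measure. So the hypotheses of Theorem 1(b) give
$$|U_QV_Q|\lesssim t^{1/p}=N^{1/q}\ \text{ for all cubes }Q,\qquad|U||V|\le e^L\ \text{ a.e.}\tag{4.1}$$
With $f=|U\psi|$ we have $|U(x)\psi(y)|\le|U(x)V(y)|f(y)$. By (2.4), Proposition 3.1 and monotone convergence, Theorem 1(b) follows from the next result.

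**Proposition 4.1.** *Let $\mathcal S$ be a finite sparse tree, and assume (4.1). If $f\ge0$ and $\|f\|_q=1$, then*
$$\Big\|\Big(\sum_{Q\in\mathcal S}\langle|U(x)V|f\rangle_Q^2\,1_Q(x)\Big)^{1/2}\Big\|_{L^q(dx)}\lesssim\Psi(t,L).$$

In the rest of this section, cubes and generations refer to $\mathcal S$.

### 4.1. Packing constants and principal cubes

Consider the classes of scalar weights
$$\mathcal U=\{|UT|^q:T\ne0\},\qquad\mathcal V=\{|VT|^p:T\ne0\},$$
where $T$ is a constant matrix. Let $u_Q\in\mathcal U$ and $v_Q\in\mathcal V$ be the multiples of $|UU_Q^{-1}|^q$ and $|VV_Q^{-1}|^p$ with $u_Q(Q)=v_Q(Q)=1$. From $|UT|\le|UU_Q^{-1}||U_QT|$, its analogue for $V$, and (2.1), we get the pointwise bounds
$$u\lesssim u(Q)\,u_Q\quad(u\in\mathcal U),\qquad v\lesssim v(Q)\,v_Q\quad(v\in\mathcal V).\tag{4.2}$$

For $\mathcal E\subset\mathcal S$ put
$$\|\mathcal E\|_{\mathcal U}=\sup_{u\in\mathcal U,\ R\in\mathcal S}\ \frac1{u(R)}\sum_{Q\in\mathcal E,\ Q\subset R}u(Q),$$
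and define $\|\mathcal E\|_{\mathcal V}$ likewise. Integrate $|U_QT|\le|U_QV(y)||U(y)T|$ over $E_Q$, and use Hölder's inequality and (4.1). This gives $u(Q)\lesssim N\,u(E_Q)$ for $u\in\mathcal U$. In the same way, $v(Q)\lesssim t\,v(E_Q)$ for $v\in\mathcal V$. The sets $E_Q$ are disjoint, so
$$\|\mathcal S\|_{\mathcal U}\lesssim N,\qquad\|\mathcal S\|_{\mathcal V}\lesssim t.\tag{4.3}$$

Define
$$X(Q,v)=\Big(\int_Qfv^{1/p}\Big)^qv(Q)^{1-q},\qquad x_Q=X(Q,v_Q).$$
By (4.2), $X(Q,v)\lesssim x_Q$ for every $v\in\mathcal V$.

**Lemma 4.2.** *There is a family $\mathcal F\subset\mathcal S$, containing the root, such that*
$$\sum_{F\in\mathcal F}x_F\lesssim1,\qquad x_Q\lesssim\bar x_Q:=x_{F(Q)}\,v_{F(Q)}(Q),$$
*where $F(Q)$ is the smallest member of $\mathcal F$ containing $Q$.*

*Proof.* Start with the root. Let the $\mathcal F$-children of $F$ be the maximal cubes $P\subsetneq F$ with $x_P>Kx_Fv_F(P)$, where $K$ is a large constant. The second assertion then holds by construction.

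Let $F^\circ$ be $F$ minus its $\mathcal F$-children. Hölder's inequality and (4.2) give
$$x_F^{1/q}\le\Big(\int_{F^\circ}f^q\Big)^{1/q}+C\sum_Px_P^{1/q}v_F(P)^{1/p}.$$
Multiply by $x_F^{1/p}$, and use the stopping rule and Young's inequality:
$$x_F\le\int_{F^\circ}f^q+qCK^{-1/p}\sum_Px_P.$$
Choose $K$ so that $qCK^{-1/p}\le1/2$. Sum over the finite family $\mathcal F$, and use that the sets $F^\circ$ are disjoint. ∎

It follows that $\sum_{Q\in\mathcal E}\bar x_Q\lesssim\|\mathcal E\|_{\mathcal V}$ for every $\mathcal E\subset\mathcal S$.

**Proof of Proposition 4.1 for $q\le2$.** We have
$$\langle|U(x)V|f\rangle_Q\le|U(x)V_Q|\,\langle|V_Q^{-1}V|f\rangle_Q\lesssim|U(x)V_Q|\,(x_Q/|Q|)^{1/q}.$$
Since $\ell^q\subset\ell^2$, the $q$th power of the norm is $\lesssim N\sum_Qx_Q\lesssim Nt=t^q$. ∎

### 4.2. Changes of shape

The difference in shape between two reducing ellipsoids is measured by
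$$D_U(Q,P)=|U_QU_P^{-1}|\,|U_PU_Q^{-1}|,\qquad D_V(Q,P)=|V_QV_P^{-1}|\,|V_PV_Q^{-1}|.$$

**Lemma 4.3.** *There is a constant $K_0\ge2$ such that, for all $K\ge K_0$ and $j\ge1$,*
$$\big\|\{Q:\ Q^{(j)}\text{ exists and }D_U(Q,Q^{(j)})>K\}\big\|_{\mathcal U}\lesssim j\Big(1+\frac L{\log K}\Big).$$
*The same holds with $D_V$ and $\mathcal V$.*

*Proof.* We may assume $L<\infty$. Fix $u=|UT|^q$ with $|T|=1$. For a set $E$ of positive measure and $\xi\in\mathbb C^d$, define
$$\rho_E(\xi)=\frac1{u(E)}\int_E|U\xi|^q,\qquad\Phi(E)=\log\int_{\mathbb C^d}e^{-\rho_E(\xi)}d\xi,\qquad d\pi_E=e^{-\rho_E-\Phi(E)}d\xi.$$
Thus $\pi_E$ is a probability measure. By (4.1), $e^{-qL}|\xi|^q\le\rho_E(\xi)\le e^{qL}|\xi|^q$, so $|\Phi(E)|\lesssim L$. Put
$$\Delta(E,P)=\Phi(E)-\Phi(P)+\int(\rho_E-\rho_P)\,d\pi_P.$$
Since $\Phi(E)-\Phi(P)=\log\int e^{\rho_P-\rho_E}d\pi_P$, Jensen's inequality gives $\Delta\ge0$. If finitely many sets $E$ partition $P$, then $\sum_Eu(E)\rho_E=u(P)\rho_P$. Hence
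$$\sum_Eu(E)\Delta(E,P)=\sum_Eu(E)\Phi(E)-u(P)\Phi(P).\tag{4.4}$$

We next bound $\Delta(Q,P)$ from below. Let $A_Q=\langle u\rangle_Q^{-1/q}U_Q$. Then $\rho_Q(\xi)\approx|A_Q\xi|^q$, and so $\Phi(Q)=-2\log\det A_Q+O(1)$. Let $s_1\ge\dots\ge s_d$ be the singular values of $A_QA_P^{-1}$, so that $s_1/s_d=D_U(Q,P)$.

In the variable $\eta=A_P\xi$, the density of $\pi_P$ lies between $ce^{-C|\eta|^q}$ and $Ce^{-c|\eta|^q}$. Therefore $\int\rho_P\,d\pi_P\lesssim1$ and $\int\rho_Q\,d\pi_P\gtrsim s_1^q$. It follows that
$$\Delta(Q,P)\ge cs_1^q-2\sum_i\log s_i-C\ge\big(cs_1^q-2d\log s_1-C\big)+2\log\frac{s_1}{s_d}.$$
The bracket is bounded below for $s_1>0$. So, for a large constant $K_0$, we have $\Delta(Q,P)\ge\log K$ whenever $D_U(Q,P)>K\ge K_0$.

Fix $R\in\mathcal S$. Let $\mathcal S_k$ be the set of cubes $k$ generations below $R$. Let $\Pi_k$ be the partition of $R$ into the cubes of $\mathcal S_k$ and the sets $E_Q$ with $Q\in\mathcal S_i$, $i<k$. Put $\Gamma_k=\sum_{E\in\Pi_k}u(E)\Phi(E)$, so that $|\Gamma_k|\lesssim L\,u(R)$. By (4.4) and $\Delta\ge0$,
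$$\sum_{Q\in\mathcal S_{k+j}}u(Q)\,\Delta(Q,Q^{(j)})\le\Gamma_{k+j}-\Gamma_k.$$
The sum over $k\ge0$ telescopes and is $\lesssim jL\,u(R)$. The omitted generations $0,\dots,j-1$ have total $u$-mass at most $j\,u(R)$. This proves the claim for $U$. The proof for $V$ is the same, with $p$ in place of $q$. ∎

### 4.3. Proof of Proposition 4.1 for $q>2$

Put $\alpha=2/q$, $\beta=1-\alpha$ and $\gamma=\min\{\alpha,\beta\}$. Increasing $t$ by a constant factor, we may assume $t\ge K_0$. Let $g\ge0$ with $\|g\|_{1/\beta}=1$, and put
$$\Lambda_Q=\int_Qg(x)\,\langle|U(x)V|f\rangle_Q^2\,dx.$$
By duality it suffices to prove
$$\sum_Q\Lambda_Q\lesssim N^\alpha\big(t^\alpha+N^\beta+J^\alpha H^\beta\big),\tag{4.5}$$
because the right side equals $t^2+N+t^{2/p}J^{2/q}H^{2/p-1}\approx\Psi(t,L)^2$.

Define
$$Y(Q,u)=\Big(\int_Qgu^\alpha\Big)^{1/\beta}u(Q)^{1-1/\beta},\qquad y_Q=Y(Q,u_Q).$$
Repeat the proof of Lemma 4.2 with $(g,\mathcal U,\beta,\alpha)$ in place of $(f,\mathcal V,1/q,1/p)$. This gives a family $\mathcal G$ with
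$$\sum_{G\in\mathcal G}y_G\lesssim1,\qquad Y(Q,u)\lesssim y_Q\lesssim\bar y_Q:=y_{G(Q)}\,u_{G(Q)}(Q)\quad(u\in\mathcal U).$$
Consequently $\sum_{Q\in\mathcal E}\bar y_Q\lesssim\|\mathcal E\|_{\mathcal U}$.

For a positive definite $T$, let $u=|UT^{-1}|^q$ and $v=|VT|^p$. Then $|U(x)V(y)|\le u(x)^{1/q}v(y)^{1/p}$, and so
$$\Lambda_Q\le a_Q^\alpha\,X(Q,v)^\alpha\,Y(Q,u)^\beta,\qquad a_Q:=\langle u\rangle_Q\langle v\rangle_Q^{q-1}\approx\big(|U_QT^{-1}|\,|V_QT|\big)^q.\tag{4.6}$$
The choice $T=U_Q$ and Hölder's inequality give
$$\Lambda_Q\lesssim N^\alpha\bar x_Q^\alpha\bar y_Q^\beta,\qquad\sum_{Q\in\mathcal E}\bar x_Q^\alpha\bar y_Q^\beta\lesssim\|\mathcal E\|_{\mathcal V}^\alpha\|\mathcal E\|_{\mathcal U}^\beta.\tag{4.7}$$

We need one more elementary estimate. Let $u,v$ be any weights and $K\ge1$. Let $\mathcal E$ consist of cubes $k$ generations below $P$, each satisfying $\langle u\rangle_Q\le K\langle u\rangle_P$ or $\langle v\rangle_Q\le K\langle v\rangle_P$. Then
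$$\sum_{Q\in\mathcal E}v(Q)^\alpha u(Q)^\beta\le2K\,2^{-k\gamma}\,v(P)^\alpha u(P)^\beta.\tag{4.8}$$
Indeed, the cubes of the first kind have total $u$-mass at most $K2^{-k}u(P)$. Those of the second kind have total $v$-mass at most $K2^{-k}v(P)$. Apply Hölder's inequality to each group.

Let $m=\lceil(q+1)\gamma^{-1}\log_2t\rceil$, and let $R(Q)$ be the smaller of $F(Q)$ and $G(Q)$. Every cube has at least one of the following types.

- **I.** $R(Q)=F(Q)$ and $D_U(Q,F(Q))\le K_0$.
- **II.** $R(Q)=G(Q)$ and $D_V(Q,G(Q))\le K_0$.
- **III.** $Q$ is not of type I or II, and is fewer than $m$ generations below $R(Q)$.
- **IV.** $Q^{(m)}\subset R(Q)$, and both $D_U(Q,Q^{(m)})$ and $D_V(Q,Q^{(m)})$ exceed $t$.
- **V.** $Q^{(m)}\subset R(Q)$, and one of these two numbers is at most $t$.

**Type I.** Fix $F\in\mathcal F$, and let $\mathcal T$ be the set of type I cubes with $F(Q)=F$. It contains $F$, and $G(Q)=G(F)=:G$ for all $Q\in\mathcal T$. Use (4.6) with $T=U_F$. For $Q\in\mathcal T$,
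$$a_Q\lesssim\big(D_U(Q,F)\,|V_QU_Q|\big)^q\lesssim N.$$
The condition $D_U(Q,F)\le K_0$ also gives $|U_QT'|\approx|U_QU_F^{-1}|\,|U_FT'|$ for every matrix $T'$. Hence $u_G(Q)\approx\langle u_G\rangle_F\,u(Q)$. So on $\mathcal T$, the number $\bar y_Q$ is comparable to a fixed multiple of $u(Q)$.

We claim that for $P\in\mathcal T$,
$$\sum_{Q\in\mathcal T,\ Q\subset P}a_Q^\alpha\,v(Q)^\alpha\,\bar y_Q^\beta\lesssim N^\alpha\,v(P)^\alpha\,\bar y_P^\beta.\tag{4.9}$$
Sort these cubes into classes $2^i<a_Q\le2^{i+1}$, where $2^i\lesssim N$. Suppose $P'$ is maximal in its class, and $Q\subset P'$ is in the same class. Then $a_Q\le2a_{P'}$, so $\langle u\rangle_Q\le2\langle u\rangle_{P'}$ or $\langle v\rangle_Q\le\langle v\rangle_{P'}$. Sum (4.8) over $k\ge0$, and then use Hölder's inequality over the disjoint cubes $P'$. This bounds the sum of $v(Q)^\alpha u(Q)^\beta$ over one class by $Cv(P)^\alpha u(P)^\beta$. Multiplying by $2^{i\alpha}$ and summing in $i$ proves (4.9).

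Let $\phi=fv^{-1/q}$, and let $\phi_Q$ be its average over $Q$ with respect to $v$. Then $X(Q,v)=\phi_Q^q\,v(Q)$. Form the usual principal cubes $\mathcal P_F\subset\mathcal T$: start from $F$, and below each selected $P$ select the maximal $Q\in\mathcal T$ with $\phi_Q>2\phi_P$. These have total $v$-mass at most $v(P)/2$. By (4.6) and (4.9),
$$\sum_{Q\in\mathcal T}\Lambda_Q\lesssim N^\alpha\sum_{P\in\mathcal P_F}X(P,v)^\alpha\,\bar y_P^\beta.\tag{4.10}$$

Let $\tilde\phi$ be obtained by replacing $\phi$ with $\phi_{F'}$ on each $\mathcal F$-child $F'$ of $F$. This does not change the $v$-averages over cubes of $\mathcal T$. Doob's maximal inequality in $L^q(v)$ therefore gives
$$\sum_{P\in\mathcal P_F}X(P,v)\lesssim\int_F\tilde\phi^qv=\int_{F^\circ}f^q+\sum_{F'}X(F',v)\lesssim\int_{F^\circ}f^q+\sum_{F'}x_{F'}.$$
By Lemma 4.2, the right side sums over $F$ to $O(1)$. The families $\mathcal P_F$ are disjoint, so $\sum_F\sum_{P\in\mathcal P_F}\bar y_P\lesssim N$ by (4.3). Summing (4.10) over $F$ with Hölder's inequality shows that type I contributes $O(N^\alpha N^\beta)$.

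**Type II.** The argument is symmetric. Fix $G\in\mathcal G$, and use (4.6) with $T=V_G^{-1}$ on the type II cubes with $G(Q)=G$. Again $a_Q\lesssim N$, and now $\bar x_Q$ is comparable to a fixed multiple of $v(Q)$. Take principal cubes $\mathcal P_G$ for $gu^{-\beta}$ with respect to $u$. The same steps give the bound $N^\alpha\sum_G\sum_{P\in\mathcal P_G}\bar x_P^\alpha\,Y(P,u)^\beta$, with $\sum\sum Y(P,u)\lesssim1$ and $\sum\sum\bar x_P\lesssim t$. So type II contributes $O(N^\alpha t^\alpha)$.

For the remaining types we use (4.7) and estimate $\sum\bar x_Q^\alpha\bar y_Q^\beta$.

**Type III.** Consider first the cubes with $R(Q)=F(Q)$. They lie in the first $m$ generations below $F(Q)$, so $\sum\bar x_Q\le m\sum_Fx_F\lesssim m$. Each satisfies $D_U(Q,Q^{(j)})>K_0$ for some $1\le j<m$. Lemma 4.3 and (4.3) give
$$\sum\bar y_Q\lesssim\min\{m^2L,N\}\le m^2H.$$
Likewise, the cubes with $R(Q)=G(Q)$ satisfy $\sum\bar y_Q\lesssim m$ and $\sum\bar x_Q\lesssim m^2J$. The total is $\lesssim m^2(J^\alpha+H^\beta)$.

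**Type IV.** By Lemma 4.3 with $j=m$ and $K=t$, both packing constants of this family are $\lesssim m+L$. With (4.3) and (4.7), the sum is
$$\lesssim(J+m)^\alpha(H+m)^\beta\lesssim J^\alpha H^\beta+m(J^\alpha+H^\beta).$$

**Type V.** Let $P=Q^{(m)}$. Then $F(Q)=F(P)$ and $G(Q)=G(P)$. By (2.2) and (4.1),
$$|V_QV_P^{-1}|\le|V_QU_Q|\,|U_Q^{-1}U_P|\,|U_P^{-1}V_P^{-1}|\lesssim t\,|U_PU_Q^{-1}|,$$
and the same holds with $U$ and $V$ exchanged. Thus
$$|U_QU_P^{-1}|\,|V_QV_P^{-1}|\lesssim t\min\{D_U(Q,P),D_V(Q,P)\}\le t^2.$$
One of the two factors on the left is therefore $O(t)$. By (2.1), the hypothesis of (4.8) holds for $u=u_{G(P)}$ and $v=v_{F(P)}$, with $k=m$ and $K\approx t^q$. Our choice of $m$ gives $t^q2^{-m\gamma}\le t^{-1}$. Summing over $P$, the total for type V is
$$\lesssim t^{-1}\sum_P\bar x_P^\alpha\bar y_P^\beta\lesssim t^{\alpha-1}N^\beta\le N^\beta.$$

It remains to check that
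$$m^2(J^\alpha+H^\beta)\lesssim t^\alpha+N^\beta+J^\alpha H^\beta.$$
Recall that $m\approx\log t$ and $N\ge t$. If $L\le\sqrt t$, the left side is $\lesssim t^\alpha+t^\beta$. Otherwise $J,H\ge\sqrt t$, so $m^2\lesssim\min\{J^\alpha,H^\beta\}$. This proves (4.5), and with it Theorem 1(a) and (b). ∎

## 5. The lower bounds

### 5.1. A finite Cantor construction

Fix a small $a=a(n)<1/100$, a branching number $\nu\in\{1,2\}$ and an even depth $H\ge4$. In this section $H$ is a free parameter.

For words $I$ of length $|I|\le H$ in the alphabet $\{0,\dots,\nu-1\}$, choose points $z_I\in\mathbb S$ with $z_{I0}=z_I$ and, if $\nu=2$, with $\varrho(z_{I1},z_I)=a^{|I|}/4$. Put $B_I=B(z_I,a^{|I|})$. The children of $B_I$ lie in the concentric ball of half the radius. Distinct balls of generation $k$ are more than $10a^k$ apart.

Let $\Omega_0=\mathbb S$ and $\Omega_k=\bigcup_{|I|=k}B_I$ for $1\le k\le H$. Put
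$$\ell(x)=\max\{k:x\in\Omega_k\},\qquad b=\nu a^{2n},\qquad u=b^{-\ell}.$$
If $a$ is small, then
$$|B_I\cap\{\ell=l\}|\approx b^{l-k}a^{2nk}\quad(|I|=k\le l\le H),\qquad u(\{\ell=l\})\approx1\quad(0\le l\le H).\tag{5.1}$$

**Lemma 5.1.** *Let $B$ be any ball and $k=\min_B\ell$. If $k\ge1$, then $B$ lies in a single $B_I$ with $|I|=k$. In all cases $|B\cap\Omega_l|\lesssim b^{l-k}|B|$ for $l\ge k$. In particular, $\langle u\rangle_B\lesssim H\min_Bu$.*

*Proof.* Let $k\ge1$. The center of $B$ lies in some $B_I$ with $|I|=k$. A point at distance $3a^k$ from the center lies outside $\Omega_k$. So $B$ has radius less than $3a^k$ and meets no other ball of generation $k$. Hence $B\subset B_I$.

The measure estimate is trivial unless $l\ge k+2$ and $B$ meets $\Omega_{k+2}$. In that case $B$ also contains a point outside $\Omega_{k+1}$, so its diameter is at least $a^{k+1}/2$. Thus $|B|\gtrsim a^{2nk}$, while $|B\cap\Omega_l|\lesssim\nu^{l-k}a^{2nl}=b^{l-k}a^{2nk}$. ∎

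For $k\ge1$ let $R_k=\{r:a^{k-1}/2\le\sqrt{1-r}\le a^{k-1}\}$. These intervals are disjoint, and $\mu(R_k)\approx1$. If $x,y\in B_I$, $|I|=k$ and $r\in R_k$, then $1-r\,x\cdot\bar y=(1-r)(1+\zeta)$ with $|\zeta|\le16a^2$. So, for small $a$,
$$\operatorname{Re}k_r(x,y)\gtrsim a^{-2nk}\qquad(x,y\in B_I,\ |I|=k,\ r\in R_k).\tag{5.2}$$

We bound $\|\mathcal B\|_W$ from below by testing (2.4).

### 5.2. Scalar weights

Take $\nu=1$ and $H$ large.

First let $W=u$ and $\psi=u$. Then $[W]_{A_p}\lesssim H$ by Lemma 5.1, and $\|U\psi\|_q^q=\int u\approx H$. Suppose $\ell(x)=k\in[1,H/2]$ and $r\in R_k$. Use (5.2) on $\Omega_k$, and use $\int|k_r(x,y)|\,dy\lesssim1$ on its complement. This gives
$$\operatorname{Re}\Theta_r\psi(x)\ge cb^{-k}u(\Omega_k)-Cb^{-k}\gtrsim Hu(x).$$
So $S_U\psi\gtrsim Hu^{1/q}$ on $\{1\le\ell\le H/2\}$, and $\|\mathcal B\|_W\gtrsim H$.

Next let $p<2$ and $W=u^{1-p}$. Then $U=u^{1/q}$ and $[W]_{A_p}\lesssim H^{p-1}$. Take $\psi=\varepsilon_{\ell}$, where $\varepsilon_0,\dots,\varepsilon_H$ are independent random signs. Again $\|U\psi\|_q^q\approx H$. For $x\in\Omega_{H/2}$, $1\le k\le H/2$ and $r\in R_k$,
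$$\mathbb E|\Theta_r\psi(x)|^2\ge\Big|\int_{\{\ell=k\}}k_r(x,y)\,dy\Big|^2\gtrsim1.$$
Since $q>2$, Jensen's inequality gives $\mathbb E\|S_U\psi\|_q^q\gtrsim H^{q/2}u(\Omega_{H/2})\approx H^{q/2+1}$. Hence $\|\mathcal B\|_W\gtrsim H^{1/2}$.

Take $H\approx ct$ in the first example and $H\approx ct^{1/(p-1)}$ in the second, with $c$ small. For large $t$, scalar weights with $[W]_{A_p}\le t$ then attain the first term of $\Psi$. Multiplying by the identity matrix gives the same for every $d$, with $\kappa=1$. For bounded $t$, the identity weight suffices, since then $\Psi\lesssim1$.

This proves Theorem 1(c) for $d=1$. It also proves it for $p\ge2$, where the second term of $\Psi$ is at most $t$.

### 5.3. Matrix weights

Let $1<p<2$, $\nu=2$ and $4\le H\le t^{q-1}$. Put $J=\min\{H,t\}$ and
$$v=(be^{1/J})^{-\ell},\qquad\theta=be^{1/(pJ)}\le\tfrac12,\qquad\lambda=t^{1/p}H^{-1/q}J^{-1/p}.$$
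Note that $u^{1/q}v^{1/p}=\theta^{-\ell}$. With independent random signs $\varepsilon_I$, define
$$h=\lambda\sum_{1\le|I|\le H}\varepsilon_I\,\theta^{|I|}\,1_{B_I},\qquad 
Z=\begin{pmatrix}u^{1/q}&u^{1/q}h\\0&v^{-1/p}\end{pmatrix},\qquad U=(Z^*Z)^{1/2},\qquad W=U^{-p}.$$
Then $|U\xi|=|Z\xi|$ for every vector $\xi$, and $|V(y)U(x)|=|Z(x)Z(y)^{-1}|$.

**The characteristic and the condition number.** We have
$$Z(x)Z(y)^{-1}=\begin{pmatrix}(u(x)/u(y))^{1/q}&u(x)^{1/q}\,(h(x)-h(y))\,v(y)^{1/p}\\0&(v(y)/v(x))^{1/p}\end{pmatrix}.$$
Let $B$ be a ball and $k=\min_B\ell$. By Lemma 5.1,
$$\langle u\rangle_B\lesssim Hb^{-k},\qquad\langle v\rangle_B\lesssim J(be^{1/J})^{-k},\qquad\sup_{x,y\in B}|h(x)-h(y)|\lesssim\lambda\theta^k.$$
The last bound holds because the terms of $h$ with $|I|\le k$ are constant on $B$. The two diagonal entries and the off-diagonal entry therefore contribute to
$$\frac1{|B|}\int_B\Big(\frac1{|B|}\int_B|Z(x)Z(y)^{-1}|^qdx\Big)^{p/q}dy$$
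at most constant multiples of $H^{p/q}$, $J$ and $\lambda^pH^{p/q}J$, respectively. Each of these is at most $t$. Moreover, $|Z|$ and $|Z^{-1}|$ are at most $C^Ht$. So, for every choice of signs,
$$[W]_{A_p}\le C_0t,\qquad\log\kappa(W)\le C_0(H+\log t).\tag{5.3}$$
The same bounds hold for the direct sum of $W$ and an identity matrix, which covers $d>2$.

**The test function.** Let $\psi=\theta^{-\ell}(-h,1)^{\mathsf T}$. Then $Z\psi=(0,u^{1/q})^{\mathsf T}$, so $\|U\psi\|_q^q\approx H$ for every choice of signs. The first coordinate of $Z(x)\Theta_r\psi(x)$ is $u(x)^{1/q}M_r(x)$, where
$$M_r(x)=\int k_r(x,y)\,(h(x)-h(y))\,\theta^{-\ell(y)}dy.$$
This is a linear form in the signs.

Let $x\in\Omega_{H/2}$, $1\le k<H/2$ and $r\in R_k$. Let $B_I$ be the ball of generation $k$ containing $x$, and let $B_{I'}$ be its child that does not contain $x$. The coefficient of $\varepsilon_{I'}$ in $M_r(x)$ is
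$$-\lambda\theta^{k+1}\int_{B_{I'}}k_r(x,y)\,\theta^{-\ell(y)}dy.$$
By (5.1) and (5.2), its modulus is at least a constant times
$$\lambda\sum_{i=0}^{H-k-1}(b/\theta)^i=\lambda\sum_{i=0}^{H-k-1}e^{-i/(pJ)}\gtrsim\lambda J,\tag{5.4}$$
because $H-k-1\ge H/2\ge J/2$. Hence $\mathbb E|M_r(x)|^2\gtrsim\lambda^2J^2$. Integrating over the disjoint intervals $R_k$ gives
$$\mathbb E\,S_U\psi(x)^2\gtrsim\lambda^2J^2H\,u(x)^{2/q}\qquad(x\in\Omega_{H/2}).$$
By Jensen's inequality and $u(\Omega_{H/2})\approx H$, we get $\mathbb E\|S_U\psi\|_q^q\gtrsim(\lambda JH^{1/2})^qH$. So some choice of signs gives
$$\|\mathcal B\|_W\gtrsim\lambda JH^{1/2}=t^{1/p}J^{1/q}H^{1/p-1/2}.\tag{5.5}$$

**End of the proof of Theorem 1(c).** It remains to attain the second term of $\Psi$ when $p<2$ and $t$ is large. If $L<4C_0\log t$, that term is at most $t^{1/p}L^{1/2}\lesssim t$, and Section 5.2 applies.

Otherwise run the construction with $t/C_0$ in place of $t$, and with the largest even
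$$H\le\min\{L/(2C_0),\ (t/C_0)^{q-1}\}.$$
By (5.3), $[W]_{A_p}\le t$ and $\kappa(W)\le e^L$. Also $H\approx\min\{L,t^{1/(p-1)}\}$ and $J\approx\min\{L,t\}$. So (5.5) is the required bound. ∎

### 5.4. Proof of Theorem 3

Repeat Section 5.3 on $\mathbb R$, with $\Omega_0=\mathbb R$, $B_\emptyset=[0,1)$, $a=2^{-7}$ and $b=2a$. Let $B_{I0}$ and $B_{I1}$ be the dyadic intervals of length $a|B_I|$ that start at relative positions $3/8$ and $5/8$ in $B_I$. Then Lemma 5.1 holds with the same proof, and (5.1) holds within $[0,1)$, with $2n$ replaced by $1$.

Let $H$ be the largest even integer not exceeding $t^{q-1}$, so that $J\approx t$. By (2.2) and the computation leading to (5.3), the weight $U^q$ satisfies
$$[U^q]_{A_q}\approx\sup_B|U_BV_B|^q\lesssim t^{q-1},$$
where the supremum is over all intervals.

Test on $\psi1_{[0,1)}$. For $x\in B_I$, the term $Q=B_I$ of the square function is $|Z(x)\int|B_I|^{-1/2}h_{B_I}\psi|^2$. The kernel $|B_I|^{-1/2}h_{B_I}$ is constant on $B_{I'}$, with modulus $a^{-k}$. So the coefficient of $\varepsilon_{I'}$ again satisfies (5.4). Summing over $1\le k<H/2$ and averaging over the signs as before gives the lower bound
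$$t\,H^{\frac12-\frac1q}\approx\big(t^{q-1}\big)^{\frac12+\frac1{q(q-1)}}.$$
Choosing $t^{q-1}=cN$ with $c$ small finishes the proof. ∎
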